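# Euclidean TSP and deterministic connectivity algorithms in polynomial space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fomin, Golovach, Inamdar and Saurabh [9] used *weighted treedepth* to replace dynamic programming on geometric intersection graphs by polynomial-space recursion. A node is weighted by the logarithm of the number of choices made there, and the running time depends only on the heaviest root-to-leaf path. We apply this idea to two other problems.

### Approximating Euclidean TSP

Fix a dimension $d\ge2$. Arora [1] and Mitchell [15] gave the first approximation schemes for Euclidean TSP, and Rao and Smith [20] improved the running time. Kisfaludi-Bak, Nederlof and Węgrzycki [12] obtained time $2^{O(1/\varepsilon^{d-1})}n\log n$, and Mömke and Zhou [16] obtained $2^{O(1/\varepsilon^{d-1})}n$. These schemes use space exponential in $1/\varepsilon^{d-1}$.

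The conclusion of [12] asks for time $f(1/\varepsilon)n^{O(1)}$ with space $\mathrm{poly}(n,1/\varepsilon)$. Running the known dynamic programs without tables multiplies their exponent by about $\log n$. Doing so only when $n<2^{1/\varepsilon^{d-1}}$ gives some function $f$, but squares the exponent. We show that for $d\ge3$ the exponent can be kept.

**Theorem 1.** For fixed $d$, a $(1+\varepsilon)$-approximate tour of $n$ points in $\mathbb Q^d$ can be computed deterministically in space $\mathrm{poly}(n,1/\varepsilon)$ and time

$$2^{O(1/\varepsilon^{d-1})}n^{O(1)}\quad(d\ge3),\qquad\qquad 2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}n^{O(1)}\quad(d=2).$$

Polynomial factors in the bit length of the coordinates are suppressed.

### Connectivity problems on graphs of small treedepth

An *elimination forest* of a graph is a rooted forest on its vertices in which every graph edge joins a vertex to an ancestor. Suppose one of depth $\tau$ is given. The best previous polynomial-space results known to me are these.

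- Hegerfeld and Kratsch [11] used Cut&Count [7] to solve Steiner Tree, Feedback Vertex Set and related problems in randomized time $2^{O(\tau)}n^{O(1)}$. See [4] for a meta-theorem.
- Hamiltonian Cycle takes randomized time $5^\tau n^{O(1)}$ by Nederlof, Pilipczuk, Swennenhuis and Węgrzycki [17]. Kratsch [13] improved this to $4^\tau n^{O(1)}$ in 2026.
- Deterministically, Belbasi and Fürer [3] detect and count Hamiltonian cycles in time $2^{O(\tau\log\tau)}n^{O(1)}$. Partial derandomizations in [18] give time $2^{O(\sqrt n)}$ on minor-free graphs.

A deterministic single-exponential algorithm in polynomial space was left open in [17]. We give one, and it also counts.

**Theorem 2.** Given a graph and an elimination forest of depth $\tau$, the following can be done deterministically in time $2^{O(\tau)}n^{O(1)}$ and polynomial space.

1. Count the Hamiltonian cycles, in a directed or undirected graph.
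2. Decide any local problem with connectivity constraints, as defined in Section 4. These include Long Path, Long Cycle, Partial Cycle Cover, Steiner Tree, Feedback Vertex Set, Connected Vertex Cover, Connected Dominating Set, Connected Odd Cycle Transversal, and TSP with polynomially bounded integer weights.

### Scope and methods

In the plane, Theorem 1 loses a factor $\log^2(1/\varepsilon)$ in the exponent against the exponential-space schemes. The base of the exponential in Theorem 2 is much larger than in the randomized algorithms. Both theorems are unconditional. I make no optimality claim, since the usual lower bounds rest on ETH, for which refutations have recently been announced (see [14]).

In neither problem is a suitable decomposition given. For Theorem 2, we build a recursion of small weighted depth adaptively, using median splitting in the style of Gurevich and Shelah [10]. It evaluates the determinant method of Bodlaender, Cygan, Kratsch and Nederlof [5] in polynomial space.

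For Theorem 1, we use Arora's shifted quadtree and the sparsity-sensitive portal spacing of [12]. Each cell is weighted by the description length of its portals. A weighted form of Baker's shifting [2] (compare [8]) then cuts the tree into pieces of small weighted depth. The main point is that these cuts are cheap.

### Conventions

Logarithms are binary. Coefficients lie in a polynomial ring with constantly many variables over $\mathbb Z$ or $\mathbb Z[\zeta]$, where $\zeta$ is a fixed root of unity. Polynomials are stored densely. We use the principle of [9, Theorem 2] in the following form.

**Lemma 3.** Suppose each call of a recursive algorithm has a weight $\omega\ge1$, makes at most $2^{c\omega}$ calls, and itself uses time $2^{c\omega}\mathrm{poly}$ and polynomial space. If every chain of calls has total weight at most $W\le\mathrm{poly}$, then the algorithm uses time $2^{O(W)}\mathrm{poly}$ and polynomial space.

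*Proof.* The recursion tree has depth at most $W$ and, by induction, at most $2^{cW}$ leaves. ∎

## 2. Sums over laminar placements

Let $X$ be a set of *tokens*. Each token $x$ has a nonempty interval $I_x\subseteq[m]$, and any two intervals are nested or disjoint. Suppose each position lies in $I_x$ for at most $D$ tokens $x$. A *placement* is a map $t$ with $t(x)\in I_x$.

For each position $i$ we are given a polynomial-time computable function $f_i(P,N)$ of two disjoint sets of tokens. Put

$$Z=\sum_{t}\ \prod_{i=1}^m f_i\big(\{x:t(x)<i\},\ \{x:t(x)=i\}\big),$$

where $t$ ranges over all placements of $X$.

**Proposition 4.** $Z$ can be computed deterministically in time $2^{O(D)}\mathrm{poly}$ and polynomial space.

*Proof.* For an interval $J$ and disjoint sets $P,T\subseteq X$, let

$$Z(J,P,T)=\sum_{\substack{t:T\to J\\ t(x)\in I_x}}\ \prod_{i\in J} f_i\big(P\cup\{x\in T:t(x)<i\},\ t^{-1}(i)\big).$$

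If $J$ consists of $J'$ followed by $J''$, then

$$Z(J,P,T)=\sum_{Y\subseteq T}Z(J',P,Y)\,Z(J'',P\cup Y,T\setminus Y).\tag{1}$$

A call has arguments $(J,P,S,U)$, where $P,S,U$ are disjoint and $I_x\subseteq J$ for all $x\in U$. It returns $Z(J,P,S\cup U)$. The first call is $([m],\emptyset,\emptyset,X)$. Calls with $|J|\le1$ are *trivial* and are answered from the definition.

For a nontrivial call, let $s=|S|$, and let $h$ be the largest number of tokens of $U$ whose intervals share a position. Define

$$\lambda=\lceil\log(m+1)\rceil,\qquad q=\max(\lambda,\lfloor s/4\rfloor),\qquad \Phi=s+2h.$$

We call $q$ the weight of the call and $\Phi$ its potential.

**Blocks.** Order $U$ by nonincreasing interval length. The *level* of $x\in U$ is the number of $y\in U$, not later than $x$, with $I_y\supseteq I_x$. The tokens of $U$ whose intervals contain a given position form a nested chain with levels $1,2,3,\dots$

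Call a token *shallow* if its level is at most $q$, and *deep* otherwise. Partition $J$ into *blocks*: the intervals of the tokens of level $q+1$, and the remaining positions as singletons. Let $R_B$ be the set of shallow tokens whose intervals meet the block $B$. The chain property gives three facts.

- The interval of each deep token lies inside one block.
- $|R_B|\le q$.
- If $|B|>1$, each position of $B$ lies in the intervals of at most $h-q$ deep tokens.

A *block call* is a call on a block $B$ whose new set $U$ consists of the deep tokens in $B$, and whose new set $S$ is contained in $S\cup R_B$. It is either trivial or has potential at most

$$(s+q)+2(h-q)=\Phi-q.\tag{2}$$

**Case 1: $s\ge4\lambda$.** Here $q=\lfloor s/4\rfloor$. Every placement has a unique *median block* $B$: fewer than $s/2$ tokens of $S$ are placed before $B$, and at least $s/2$ are placed before or in $B$. Let $J_-$ and $J_+$ be the parts of $J$ before and after $B$.

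Enumerate all blocks $B$, and all distributions of $S\cup R_B$ among $J_-,B,J_+$ that make $B$ the median block. Every other token of $U$ has its interval inside one of the three parts, so its part is forced. By (1), the placements with this distribution contribute a product of three values of $Z$. Compute these recursively, using the distributed tokens as the new sets $S$ and the forced tokens as the new sets $U$. Add up the products.

The call on $B$ is a block call. The calls on $J_-$ and $J_+$ have potential at most

$$s/2+q+2h\le\Phi-q,$$

because $s\ge4q$.

**Case 2: $s<4\lambda$.** Here $q=\lambda$. Let $B_1,B_2,\dots$ be the blocks in order, and let $J_j=B_1\cup\dots\cup B_j$. Call $Y\subseteq S\cup U$ *$j$-admissible* if it contains every $x\in U$ with $I_x\subseteq J_j$ and no $x\in U$ with $I_x\cap J_j=\emptyset$.

For $j\ge1$, only the membership of tokens in $S\cup R_{B_j}$ is undetermined. Hence there are at most $2^{s+q}\le2^{5\lambda}=O(m^5)$ admissible sets.

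For $j=0,1,2,\dots$, tabulate $Z(J_j,P,Y)$ for all $j$-admissible $Y$. The table for $j=0$ is immediate. For $j\ge1$ use

$$Z(J_j,P,Y)=\sum_{Y'\subseteq Y}Z(J_{j-1},P,Y')\,Z(B_j,P\cup Y',Y\setminus Y').$$

If $Y'$ is not $(j-1)$-admissible, one factor has a token with no legal position, so the term vanishes. The remaining pairs $(Y',Y)$ are determined by three-way partitions of $S\cup R_{B_j}$. For each of them, the second factor is a block call. The last table contains the answer.

**Analysis.** In either case there are at most $3m\cdot3^{s+q}$ calls. This is $2^{O(q)}$, because $m\le2^q$ and $s\le4q+3$. Every stored value is a sum of at most $m^{|X|}$ products of at most $m$ function values, so it has polynomial size. Thus each call itself uses polynomial space.

The potential starts at no more than $2D$. It drops by at least $q$ from a call of weight $q$ to any nontrivial child. On a chain of nontrivial calls, all weights but the last therefore sum to at most $2D$. The last is at most $\lambda+D/2$. Give trivial calls weight 1 and apply Lemma 3 with $W=3D+\lambda+1$. ∎

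## 3. Exterior algebra on a weighted forest

In an exterior algebra the generators satisfy $\theta\theta'=-\theta'\theta$ and $\theta^2=0$. An element is *even* if all its monomials have even degree. Even elements commute with everything.

Fix an order of the generators, and write $\theta_N$ for the ordered product of a set $N$. Let $[\mathrm{top}]g$ denote the coefficient in $g$ of the product of all generators. Generators introduced as a pair are consecutive in the order.

**Lemma 5.** Let each node of a rooted forest own some Boolean variables and some generators, at most $D$ in total on each root-to-leaf path. Let $g_1,\dots,g_M$ be even elements, each attached to a node. Suppose $g_j$ involves only the variables and generators of its node and that node's ancestors. Suppose also that, given the variables, any one coefficient of $g_j$ can be computed in polynomial time. Then

$$\sum_{\xi}\ [\mathrm{top}]\prod_j g_j(\xi),$$

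summed over all assignments $\xi$ to the variables, can be computed in time $2^{O(D)}\mathrm{poly}$ and polynomial space.

*Proof.* Create positions in depth-first order. For a node $v$, list an entry position, one position per factor attached to $v$, the positions of its children's subtrees, and an exit position. Each variable and generator of $v$ becomes a token whose interval runs from the entry to the exit of $v$. These intervals satisfy the hypothesis of Proposition 4.

At the entry and exit of $v$, put $f_i(P,N)=1$ if $N$ consists only of variables of $v$, and $0$ otherwise.

At the position of $g_j$, put $f_i(P,N)=0$ if $N$ contains a variable. Otherwise, set each relevant variable to true exactly when it lies in $P$. Let $f_i(P,N)$ be the coefficient of $\theta_N$ in $g_j$, multiplied by the sign in $\theta_{P'}\theta_N=\pm\theta_{P'\cup N}$. Here $P'$ is the set of generators in $P$.

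In a placement with nonzero contribution, each variable sits at its owner's entry (true) or exit (false). Each generator sits at the factor that supplies it. So $Z$ is exactly the expansion of the required sum, with the correct signs. ∎

We use the matrix-tree theorem in its standard exterior form (see [6]). Give each vertex $v$ a pair of generators $a_v,b_v$, and put

$$\nu_v=a_vb_v,\qquad \sigma_{uv}=(a_u-a_v)(b_u-b_v).$$

**Lemma 6.** For a loopless multigraph $(V,E)$ and $\Gamma\subseteq V$,

$$[\mathrm{top}]\prod_{v\in\Gamma}\nu_v\prod_{e\in E}(1+\sigma_e)$$

is the number of spanning forests with exactly one vertex of $\Gamma$ in each tree.

*Proof.* A set $F\subseteq E$ can contribute only if $|F|+|\Gamma|=|V|$. It then contributes $(\det M)^2$, where $M$ has rows $\mathbf e_v$ for $v\in\Gamma$ and $\mathbf e_u-\mathbf e_v$ for $uv\in F$.

If a component of $(V,F)$ misses $\Gamma$, its indicator vector is in the kernel of $M$. Otherwise there are at most $|\Gamma|=|V|-|F|$ components, so $F$ is a forest with one vertex of $\Gamma$ per tree. Ordering vertices outward from $\Gamma$ makes $M$ triangular with diagonal entries $\pm1$. ∎

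## 4. Proof of Theorem 2

### Counting Hamiltonian cycles

Take a loopless digraph on $n\ge2$ vertices and fix a vertex $v_0$. Give each vertex $v$ two further pairs of generators, with products $\mathrm{in}_v$ and $\mathrm{out}_v$. Consider

$$[\mathrm{top}]\ \nu_{v_0}\prod_{(u,v)\in E}\big(1+\mathrm{out}_u\,\mathrm{in}_v\,(1+\sigma_{uv})\big).$$

Only arc sets with all in-degrees and out-degrees equal to 1 contribute. By Lemma 6, each contributes its number of spanning trees. This is $n$ for a Hamiltonian cycle and $0$ for any other cycle cover.

Attach each arc factor to its lower endpoint in the elimination forest. Lemma 5 applies with $D=6\tau$, and we divide by $n$. For an undirected graph with $n\ge3$, bidirect the edges and also divide by 2.

### Local problems with connectivity constraints

The following format is modelled on Pilipczuk's logic for Cut&Count [19]. Fix a constant $c$. A solution gives each vertex and each edge a label in $[c]$. The *type* of a vertex is its label. The type of an edge is its label together with the labels of its two ends, in a fixed order.

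For every vertex and edge, the input specifies which types are allowed. For each type and each $j\in[c]$, it also specifies:

- a nonnegative integer weight $w_j$, written in unary;
- whether the vertex or edge belongs to a subgraph $H_j$, where an edge may belong only if its ends do;
- for an edge, which of its ends receive a *$j$-mark* from it;
- for a vertex, its permitted numbers of $j$-marks, as a set $\{\alpha\}$ or $\{\alpha,\alpha+p,\alpha+2p,\dots\}$ with $0\le\alpha\le c$ and $1\le p\le c$.

The question is whether some labelling has only allowed types and permitted mark counts, has prescribed total weights $W_j$, and gives each $H_j$ at most $\kappa_j$ components.

The problems in Theorem 2 have this form, after trying polynomially many weight targets.

- For cycle problems and TSP, selected edges mark both ends, selected vertices require two marks, and the number of components is bounded. For paths, two selected vertices instead require one mark.
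- For Connected Dominating Set, selected vertices mark their neighbours, and unselected vertices require at least one mark.
- For Feedback Vertex Set, the remaining graph has $n'$ vertices, $m'$ edges and at most $n'-m'$ components.
- The other listed problems need only allowed types, weights and one connected subgraph.

**The algorithm.** Let $\zeta$ be a primitive $c!$-th root of unity, and use indeterminates $z_j,u_j$. For each $j$, a vertex $v$ owns a pair $a_{v,j},b_{v,j}$. It also owns $c$ further pairs, with products $y_{v,j,1},\dots,y_{v,j,c}$.

The Boolean variables of $v$ encode its label and, for each $j$, a scalar $\chi_{v,j}$. This scalar is $0$ if the permitted set is $\{\alpha\}$. Otherwise it ranges over the $p$-th roots of unity. Put

$$\mu_{v,j}=\chi_{v,j}+y_{v,j,1}+\dots+y_{v,j,\alpha}.$$

The coefficient of $y_{v,j,1}\cdots y_{v,j,\alpha}$ in $\mu_{v,j}^N$ is $0$ for $N<\alpha$. For $N\ge\alpha$ it is

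$$N(N-1)\cdots(N-\alpha+1)\,\chi_{v,j}^{\,N-\alpha},\qquad\text{with }0^0=1.$$

Summed over $\chi_{v,j}$, this is a positive integer if $N$ is permitted, and $0$ otherwise.

The factor of a vertex $v$ is $0$ for an invalid encoding or a forbidden label. Otherwise it is the product over $j$ of

$$z_j^{w_j}\;y_{v,j,\alpha+1}\cdots y_{v,j,c}\cdot\begin{cases}1+u_j\nu_{v,j}&v\in H_j,\\ \nu_{v,j}&v\notin H_j.\end{cases}$$

The factor of an edge $e$ is a sum over the labels that give it an allowed type. Each summand is the product of $\prod_jz_j^{w_j}$, of $\mu_{v,j}$ for each $j$-mark given to an end $v$, and of $1+\sigma_{e,j}$ for each $j$ with $e\in H_j$. Attach this factor to the lower end of $e$.

Lemma 5 evaluates the resulting sum with $D=O(\tau)$. By Lemma 6, a labelling with allowed types and permitted counts contributes a positive multiple of

$$\prod_j z_j^{\text{total weight }j}\ \sum_{i}u_j^{\,i}\cdot\#\{\text{rooted spanning forests of }H_j\text{ with }i\text{ trees}\}.$$

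All other labellings contribute $0$. The lowest power of $u_j$ here is the number of components of $H_j$, and no coefficient is negative. So the answer is yes exactly when some monomial $\prod_jz_j^{W_j}u_j^{i_j}$ with all $i_j\le\kappa_j$ occurs. ∎

## 5. Near-optimal tours of small weighted depth

From now on, constants depend on $d$. By the standard scaling and rounding [1], at the price of a factor $1+O(\varepsilon)$, we may assume that the input $\mathcal P$ consists of at least two distinct points of $\{0,\dots,L/2-1\}^d$. Here $L=O(n/\varepsilon)$ is a power of two. Let $\pi$ be an optimal tour, of length $\mathrm{OPT}\ge2$.

Let $r\ge4$ be a power of two with $r=\Theta(1/\varepsilon)$. Let $\Lambda$ be the least power of two with $\Lambda\ge\log L$. Put

$$k=r^{d-1},\qquad K_0=\begin{cases}r^{d-1}&d\ge3,\\ r\log^2r&d=2,\end{cases}\qquad K=4(K_0+\Lambda).$$

Shift $\mathcal P$ by a uniformly random vector in $\{0,\dots,L/2-1\}^d$. Recursively halve the cube $[-\frac12,L-\frac12]^d$ in all coordinates, down to unit cubes. The resulting cubes are the *cells*, and they form a tree. A *facet* is a $(d-1)$-dimensional face of a cell. Write $\ell_Q$ and $\ell_F$ for the side lengths of a cell $Q$ and a facet $F$.

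### 5.1 Schemes

Put $\delta(\ell,1)=\ell/(r\Lambda)$. For $2\le\rho\le k$, let $\delta(\ell,\rho)$ be the largest integer power of two not exceeding $\ell\rho^{1/(d-1)}/r^2$. In all cases $\delta(\ell,\rho)\le\ell/r$.

A *portal set* on $F$ is either empty or, for some $1\le\rho\le k$, a set of $\rho$ centres of dyadic subcubes of $F$ of side $\delta(\ell_F,\rho)$.

Let $\psi(\rho)=\rho\log(4k/\rho)$, which is increasing on $[1,k]$. There are $(r\Lambda)^{d-1}$ portal sets of size 1. For $\rho\ge2$ there are at most $2^{d-1}k^2/\rho$ available centres. So the number of portal sets of size $\rho$ is at most

$$\big(e\,2^{d-1}k^2/\rho^2\big)^\rho=2^{O(\psi(\rho))}.\tag{3}$$

A *scheme* makes the following choices for every cell $Q$.

- It chooses a portal set on each facet of $Q$ and of each child of $Q$. The *bag* $B_Q$ is their union, together with $\mathcal P\cap Q$ if $Q$ is a unit cell.
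- It chooses an *adhesion* $A_Q\subseteq B_Q\cap B_{\mathrm{parent}(Q)}$. The root has empty adhesion.

Let $\rho_Q$ be the largest size of a portal set chosen at $Q$, or 1 if all are empty. The *weight* of $Q$ is

$$\omega(Q)=\lceil\psi(\rho_Q)+\log\Lambda\rceil\le K.$$

By (3), there are $2^{O(\omega)}$ ways to choose a bag of weight $\omega$, and each such bag has $O(\omega)$ points.

A cell is *thin* if $|A_Q|\le2d$. The *depth* of a scheme is the largest total weight of a downward path of cells in which no cell after the first is thin.

The *graph* of a scheme is formed from disjoint complete graphs on the bags, with Euclidean edge lengths. For each $Q$ and each point of $A_Q$, identify its copies in $B_Q$ and in the parent's bag. The *cost* of the scheme is the least length of a connected spanning multigraph in this graph that has even degrees and uses each edge at most twice. Shortcutting an Euler tour gives a tour of $\mathcal P$ of at most that length.

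**Proposition 7.** For some shift there is a scheme of depth at most $2K$ and cost $(1+O(1/r))\mathrm{OPT}$.

The rest of this section proves the proposition.

### 5.2 Counting crossings

A *crossing* is a passage of $\pi$ through a hyperplane $x_i\in\mathbb Z+\frac12$. The number of crossings is the $\ell_1$-length of $\pi$, which is at most $\sqrt d\,\mathrm{OPT}$.

For the analysis, translate $\pi$ by an arbitrarily small generic vector. Each crossing then lies on just one such hyperplane, and on no boundary of a dyadic subcube of it. Moving the input points back afterwards costs arbitrarily little.

Let $N_F(j)$ be the number of dyadic subcubes of $F$ of side $2^{-j}\ell_F$ that contain a crossing. The occupied subcubes of side $\ell_F/r$ are the *clusters* of $F$. Their number is $\rho_F=N_F(\log r)\le k$.

**Lemma 8.** With sums over all facets and expectations over the shift:

(a) $\mathbb E\sum_F\ell_F\big(N_F(j)-N_F(j-1)\big)=O(\mathrm{OPT})$, uniformly for $j\ge1$.

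(b) $\mathbb E\sum_F\ell_FN_F(0)=O(\mathrm{OPT}\log L)$.

(c) $\mathbb E\sum_{F:\rho_F\ge t}\ell_F\rho_F=O(\mathrm{OPT}\log(2k/t))$ for $2\le t\le k$.

*Proof.* Fix a hyperplane relative to $\mathcal P$, and suppose it has $g$ crossings. Condition on the $d-1$ shift coordinates parallel to it. This fixes the number $g(x)$ of its occupied dyadic subcubes of each side $x$.

For each $\ell\in\{1,2,4,\dots,L/2\}$, the hyperplane is tiled by facets of side $\ell$ with probability $1/\ell$. The root's facets have no crossings. So the hyperplane's expected contribution to (a) is

$$\sum_\ell\big(g(2^{-j}\ell)-g(2^{1-j}\ell)\big)\le g,$$

because the sum telescopes. Its contribution to (b) is $\sum_\ell g(\ell)\le g\log L$. Summing over hyperplanes proves (a) and (b).

For (c), let $j_0\ge0$ be the largest integer with $2^{j_0(d-1)}\le t/2$. If $\rho_F\ge t$, then $N_F(j_0)\le\rho_F/2$. Hence

$$\rho_F\le2\sum_{j_0<j\le\log r}\big(N_F(j)-N_F(j-1)\big).$$

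There are $O(\log(2k/t))$ terms. Apply (a) to each. ∎

### 5.3 A cheap scheme

The *representative* of a cluster of $F$ is its lexicographically first crossing. Its *portal* is the centre of the dyadic subcube of side $\delta(\ell_F,\rho_F)$ that contains the representative. The portal lies inside the cluster, so this gives a portal set of size $\rho_F$.

Use these portal sets in every bag. Let $A_Q$ consist of the portal sets of all facets of $Q$. We select two kinds of edges in the graph of this scheme.

**Pieces.** Cut $\pi$ at all crossings. Each piece lies in a unit cell. Move each end of the piece to the portal of its cluster on that cell's facet. The piece becomes a walk in that cell's bag. Each end moves by $O(1/r)$, so the pieces have total length $(1+O(1/r))\mathrm{OPT}$.

**Links.** Let $F$ be a facet of a non-unit cell $Q$, and let $F'\subset F$ be a facet of a child of $Q$. For each cluster of $F'$, join its portal to the portal of the cluster of $F$ that contains it. This edge of $B_Q$ is a *link*. Omit it if the two portals coincide.

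Two properties hold.

1. The two piece ends arising from any crossing are joined by a path of links, possibly of length zero.
2. Every vertex other than an input point is joined by links to a piece end.

For the first, follow links upward from the two unit cells. Both chains reach the same portal, on the common facet of two sibling cells. For the second, every cluster contains a crossing, so its portal lies on such a chain.

We next bound the length of the links. First measure each link between the representatives of its two clusters. In each cluster of $F$, one subcluster has the same representative. So on each side of $F$, at most $N_F(\log r+1)-N_F(\log r)$ links have nonzero length, and each has length $O(\ell_F/r)$. By Lemma 8(a), the expected total is $O(\mathrm{OPT}/r)$.

Each cluster is involved in $O(1)$ links. Moving link ends from representatives to portals therefore adds $O\big(\sum_{F:\rho_F\ge1}\rho_F\,\delta(\ell_F,\rho_F)\big)$.

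By Lemma 8(b), facets with $\rho_F=1$ contribute $O(\mathrm{OPT}/r)$ in expectation. Group the others by $t\le\rho_F<2t$, for $t=2,4,\dots,k$. By Lemma 8(c), their expected contribution is

$$O\Big(\frac{\mathrm{OPT}}{r^2}\sum_t t^{1/(d-1)}\log\frac{2k}{t}\Big)=O\Big(\frac{\mathrm{OPT}\cdot k^{1/(d-1)}}{r^2}\Big)=O(\mathrm{OPT}/r).$$

So the links have expected total length $O(\mathrm{OPT}/r)$.

### 5.4 Reducing the depth

To *cut* a non-root cell $Q$, do the following for each facet $F$ of $Q$ with $\rho_F\ge2$. Keep only one portal of $F$ in $A_Q$. Add a shortest spanning tree of the portals of $F$ as new links, once in $B_Q$ and once in the parent's bag.

The cell becomes thin, and all bags and weights are unchanged. Two copies of a portal that are no longer identified remain joined through the two trees and the retained portal. So properties 1 and 2 survive any set of cuts.

Put $\gamma=(d-2)/(d-1)$. Any $\rho$ points in a $(d-1)$-cube of side $\ell$ have a spanning tree of length $O(\ell\rho^\gamma)$: divide the cube into $\Theta(\rho)$ equal subcubes and visit them in snake order. Thus cutting $Q$ adds links of length $O(\ell_Q\rho_Q^\gamma)$. It adds none if $\rho_Q=1$.

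Let $W(Q)$ be the total weight of the path from the root to $Q$, inclusive. Choose a uniformly random residue modulo $K$. Cut each non-root cell $Q$ for which the interval $(W(Q)-\omega(Q),\,W(Q)]$ contains an integer with that residue. This has probability $\omega(Q)/K$. A downward path of uncut non-root cells has weight less than $K$, so the resulting scheme has depth at most $2K$.

Charge each cell with $\rho_Q\ge2$ to a facet $F$ of it or of a child with $\rho_F=\rho_Q$. Then $\ell_Q\le2\ell_F$, and each facet is charged at most four times. Using $\rho^\gamma\le\rho$, the expected length of the new links is $O((\Sigma_1+\Sigma_2)/K)$, where

$$\Sigma_1=\mathbb E\sum_{F:\rho_F\ge2}\ell_F\rho_F\cdot\rho_F^\gamma\log\frac{4k}{\rho_F},\qquad \Sigma_2=\log\Lambda\cdot\mathbb E\sum_{F:\rho_F\ge2}\ell_F\rho_F.$$

We show that both are $O(\mathrm{OPT}\cdot K/r)$.

- If $d\ge3$, then $\gamma>0$. Grouping as before and applying Lemma 8(c) gives
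$$\Sigma_1=O\Big(\mathrm{OPT}\sum_t t^\gamma\log^2\frac{4k}t\Big)=O(k^\gamma\,\mathrm{OPT})=O(r^{d-2}\,\mathrm{OPT}).$$
- If $d=2$, then $\gamma=0$. Bound the logarithm by $\log 4k$ and apply Lemma 8(c) once, with $t=2$. This gives $\Sigma_1=O(\mathrm{OPT}\log^2r)$.
- Lemma 8(c) gives $\Sigma_2=O(\mathrm{OPT}\log r\log\Lambda)$. The quantity $r\log r\log\Lambda$ is $O(r\log^2r)$ if $\Lambda\le r^4$, and $O(\Lambda)$ otherwise. In both cases it is $O(K)$.

Hence, for some shift and residue, all links together have length $O(\mathrm{OPT}/r)$.

By property 1, the pieces and suitable paths of links form a closed walk through $\mathcal P$. Add two more copies of every link. By property 2, the resulting multigraph is connected and spanning, and its degrees are even.

Delete copies in pairs until each link is used once or twice. Then do the same for any edge still used more than twice. This preserves connectivity and parity. The final length is at most that of the pieces plus twice that of the links, which proves Proposition 7. ∎

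## 6. Proof of Theorem 1

Try all $(L/2)^d$ shifts. For each, we optimize over the schemes of depth at most $2K$. In this section, "polynomial" means polynomial in $n$ and $1/\varepsilon$.

The graph of any scheme has at most $M$ edges, for some polynomial $M$. Replace each length $|e|$ by an integer $w_e$ with $|e|\le w_e/(rM)\le|e|+2/(rM)$. These integers are polynomially bounded. After rescaling, every cost changes by at most $4/r=O(\mathrm{OPT}/r)$.

**A generating polynomial.** Fix $p_0\in\mathcal P$. It occurs in exactly one bag, because portals lie on half-integer hyperplanes. For a scheme $\mathcal S$ with graph $(V,E)$, define

$$G_{\mathcal S}(z)=\sum_{s\in\{\pm1\}^V}[\mathrm{top}]\ \nu_{p_0}\prod_{e=uv\in E}\Big(1+\big(s_us_vz^{w_e}+z^{2w_e}\big)(1+\sigma_e)\Big).$$

Expanding the product chooses a multiplicity 0, 1 or 2 for each edge. The sum over $s$ gives $2^{|V|}$ if all degrees are even, and $0$ otherwise. By Lemma 6, the top coefficient counts the spanning trees of the chosen support.

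So $G_{\mathcal S}$ has nonnegative coefficients, and its lowest degree is the rounded cost of $\mathcal S$. It is zero if $\mathcal S$ admits no suitable multigraph. We compute $G=\sum_{\mathcal S}G_{\mathcal S}$, summed over all schemes of depth at most $2K$.

**The recurrence.** For a bag $B$ with signs $s$, let $E_{B,s}$ be the product of its edge factors, multiplied by $\nu_{p_0}$ if $p_0\in B$. Let $\int_C$ extract the coefficient of $\prod_{v\in C}\nu_v$, leaving an element in the other generators.

For a cell $Q$, a point set $A$ with signs $s$, and a budget $\beta$, define

$$Y(Q,A,s,\beta)=\sum\ \int_{B\setminus A}E_{B,s'}\prod_iY(Q_i,A_i,s'|_{A_i},\beta_i).\tag{4}$$

The $Q_i$ are the children of $Q$, so the product is empty for a unit cell. The sum ranges over:

- all choices of portal sets at $Q$ that give a bag $B\supseteq A$ of some weight $\omega\le\beta$;
- all extensions $s'$ of $s$ to $B$;
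- all choices of subsets $A_i\subseteq B$.

We set $\beta_i=2K$ if $|A_i|\le2d$, and $\beta_i=\beta-\omega$ otherwise.

Each $Y(Q,A,s,\beta)$ is an even element in the generators of $A$. Starting from the root with budget $2K$, the budgets allow exactly the schemes of depth at most $2K$.

In a fixed scheme, a vertex of $B_Q\setminus A_Q$ occurs only in the subtree of $Q$. Its sign can therefore be summed, and its generators extracted, at $Q$. Every vertex is treated this way exactly once, and all factors commute. Hence

$$G=Y(\mathrm{root},\emptyset,\emptyset,2K).$$

**Evaluation.** All possible portals lie in a grid of polynomial size. So there are only polynomially many values $Y(Q,A,s,2K)$ with $|A|\le2d$, each with a constant number of exterior coefficients. Compute and store these bottom-up.

Every other value is computed recursively from (4), one exterior coefficient at a time. Consider the terms with a bag of weight $\omega$. Since $|B|=O(\omega)$, there are $2^{O(\omega)}$ choices of the bag, the signs and the sets $A_i$. There are also $2^{O(\omega)}$ ways to distribute the required generators among the at most $2^d+1$ factors. All these choices can be enumerated in polynomial space.

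A coefficient of $E_{B,s'}$ is computed in time $2^{O(\omega)}\mathrm{poly}$ and polynomial space by Lemma 5 on a one-node forest. Coefficients of odd monomials vanish. For an even monomial, multiply by the complementary monomial and take the top coefficient, correcting the sign.

Thus the time for one coefficient with budget $\beta$ satisfies, for a constant $c$,

$$T(\beta)\le\mathrm{poly}+\sum_{\omega=1}^{\beta}2^{c\omega}\big(\mathrm{poly}+T(\beta-\omega)\big).$$

By induction, $T(\beta)\le2^{(c+2)\beta}\mathrm{poly}$. The recursion depth is at most $\log L+1$. Every polynomial in $z$ that arises has polynomial degree and is a signed sum of at most $2^{\mathrm{poly}}$ monomials. So the space used is polynomial.

**Recovering the tour.** Process the cells from the root downward. At each cell, fix its portal sets and its children's adhesions to a choice that leaves the lowest degree of $G$ unchanged. Such a choice exists because every $G_{\mathcal S}$ has nonnegative coefficients. Then fix the edge multiplicities one at a time in the same way.

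The restricted sums obey the same recurrence, and $2^{O(K)}\mathrm{poly}$ evaluations suffice. Shortcut an Euler tour of the resulting multigraph. By Proposition 7, the best shift gives a tour of length $(1+O(1/r))\mathrm{OPT}$.

The total time is $2^{O(K)}\mathrm{poly}=2^{O(K_0)}n^{O(1)}$, since $2^{O(\Lambda)}=L^{O(1)}$. Rescaling $\varepsilon$ by a constant proves Theorem 1. ∎
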